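\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Mar}{\mathcal{M}}
\newcommand{\Capa}{\mathcal{C}}
\newcommand{\Oaux}{\mathcal{O}_{aux}}
\newcommand{\IB}{SR_{IB}^{\alpha}}
\newcommand{\OB}{SR_{OB}^{\alpha}}

\begin{document}
\title{A Short Proof of the Capacity Theorem for Sums of Primary Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\onecolumn
\pagestyle{plain}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gohari, Liu and Nair that Marton's inner bound meets the auxiliary-receiver outer bound on sums of primary broadcast channels. Their three conditions on the components are replaced by a single weaker one, and their case analysis disappears. The main step is to order the two components by a Lagrange multiplier before choosing the auxiliary receivers. The proof also avoids a formula for Marton's weighted sum-rate that is used in the original argument and can fail when the three weights are distinct.
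\end{abstract}

\section{Introduction}
A discrete memoryless broadcast channel $T(y,z|x)$, with finite alphabets, carries a common message at rate $R_0$ to two receivers $Y$ and $Z$, and private messages at rates $R_1$ and $R_2$ to $Y$ and $Z$ respectively \cite{cov72,gk11}. Its capacity region $\Capa(T)$ is not known in general. We call $p(w,u,v,x)$ a \emph{test distribution} if its alphabets are finite and $(Y,Z)$ is generated from $X$ by $T$.

\begin{theorem}[Marton's inner bound, \cite{mar79,ga12}]\label{thm:marton}
Let $\Mar(T)$ be the set of non-negative triples that satisfy, for some test distribution,
\begin{subequations}\label{eq:M}
\begin{align}
R_0&\le \min\{I(W;Y),I(W;Z)\},\label{eq:M1}\\
R_0+R_1&\le I(U,W;Y),\label{eq:M2}\\
R_0+R_2&\le I(V,W;Z),\label{eq:M3}\\
R_0+R_1+R_2&\le \min\{I(W;Y),I(W;Z)\}+I(U;Y|W)+I(V;Z|W)-I(U;V|W).\label{eq:M4}
\end{align}
\end{subequations}
Then $\Mar(T)\subseteq\Capa(T)$. Moreover, $\Mar(T)$ is compact \cite[Theorem 1]{ga12}.
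\end{theorem}

Huang, Liu and Liu \cite{hll26} recently showed that this inclusion can be strict. Equality is known for several channels built from simpler ones. El Gamal \cite{g80} determined the capacity region of the product and of the sum of two reversely degraded channels. Geng, Gohari, Nair and Yu \cite{ggny14} treated reversely semi-deterministic and reversely more-capable products, for which the UVW outer bound \cite{nai11} can be loose.

In \cite{gln26}, Gohari, Liu and Nair introduced several classes of \emph{primary} channels. Their main result \cite[Theorem 4]{gln26} says that, for three kinds of pairs from these classes, Marton's bound for the sum channel meets the auxiliary-receiver outer bound of \cite{gn22}. Their proof evaluates Marton's functional on a sum exactly, derives two outer regions, and compares four outer weighted sum-rates with the inner one, case by case.

In this paper we prove that theorem for \emph{every} pair of primary channels. We keep the auxiliary receivers of \cite{gln26}, but choose them only after ordering the components (Lemma~\ref{lem:outer}). A single outer estimate then suffices, and on the inner side only time-sharing is needed. We also close a gap: the formula in \cite[Lemma 1]{gln26} fails for some weights (Section~\ref{sec:gap}), and Lemma~\ref{lem:inner} takes its place. These two lemmas hold the new ideas. The only results quoted are Theorems~\ref{thm:marton} and~\ref{thm:aux}, which define the two bounds being compared.

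\section{Preliminaries}
We write $\overline q=1-q$, and $H_2$ for the binary entropy function in bits. For $\lambda=(\lambda_0,\lambda_1,\lambda_2)$ and a region $\mathcal R$, put $h_\lambda(\mathcal R)=\sup_{R\in\mathcal R}\lambda\cdot R$. A weight $\lambda$ is \emph{admissible} if it is non-negative and $\lambda_0\ge\max\{\lambda_1,\lambda_2\}$. All the regions below are defined symmetrically in the two receivers, so unless stated otherwise we assume $\lambda_0\ge\lambda_1\ge\lambda_2\ge0$. Then the coefficients in
\begin{equation}\label{eq:split}
\lambda\cdot R=(\lambda_0-\lambda_1)R_0+(\lambda_1-\lambda_2)(R_0+R_1)+\lambda_2(R_0+R_1+R_2)
\end{equation}
are non-negative.

\subsection{Weighted Sum-Rates}
For $\alpha\in[0,1]$, define the following functions of a test distribution $p$:
\begin{align*}
m&=\min\{I(W;Y),I(W;Z)\}, & S_M&=I(U;Y|W)+I(V;Z|W)-I(U;V|W),\\
J_\alpha&=\alpha I(W;Y)+\overline\alpha I(W;Z), & S_U&=I(U;Y|W)+I(X;Z|U,W),\\
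A&=I(U,W;Y), & S_V&=I(V;Z|W)+I(X;Y|V,W).
\end{align*}
We have $S_M\le S_V$, because $I(U;Y|W)-I(U;V|W)\le I(U;Y|V,W)\le I(X;Y|V,W)$. Put
\begin{gather*}
L_\alpha=(\lambda_0-\lambda_1+\lambda_2)J_\alpha+(\lambda_1-\lambda_2)A,\\
\IB(T)=\sup_p\,(L_\alpha+\lambda_2S_M),\qquad
\OB(T)=\sup_p\,(L_\alpha+\lambda_2\min\{S_U,S_V\}).
\end{gather*}
Both suprema are finite. In \cite{gln26} they are called $SR_{IB,1}^{\lambda_0,\lambda_1,\lambda_2,\alpha}$ and $SR_{OB,1p}^{\lambda_0,\lambda_1,\lambda_2,\alpha}$.

\subsection{Primary Broadcast Channels}
\begin{definition}\label{def:primary}
A channel $T$ is \emph{$\lambda$-primary} if $\OB(T)\le\IB(T)$ for every $\alpha\in[0,1]$. If $\lambda_2>\lambda_1$, this condition is applied after exchanging the receivers and their weights. (If $\lambda_1=\lambda_2$, the exchange does not alter the condition.)
\end{definition}

\begin{remark}\label{rem:classes}
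The classes $\hat{\mathcal P}_A$, $\hat{\mathcal P}_B$ and $\mathcal P$ of \cite[Definitions 1 and 2]{gln26} require $\IB(T)$ to be, for every $\alpha$, at least
\[
\OB(T),\qquad \sup_p\,(L_\alpha+\lambda_2S_U),\qquad
\min\Big\{\sup_p\,(L_\alpha+\lambda_2S_U),\ \sup_p\,(L_\alpha+\lambda_2S_V)\Big\},
\]
respectively, and $\hat{\mathcal P}=\hat{\mathcal P}_A\cup\hat{\mathcal P}_B$. For $\lambda_2\ge\lambda_1$ the receivers are exchanged, as are the subscripts $A$ and $B$. All three displayed quantities are at least $\OB(T)$. Hence every member of any of these classes is $\lambda$-primary.\hfill$\diamondsuit$
\end{remark}

\subsection{Auxiliary Receiver Outer Bound}
\begin{theorem}[Theorem 8, \cite{gn22}]\label{thm:aux}
Let $R\in\Capa(T)$. For every choice of auxiliary receivers $T_{G,K|X,Y,Z}$ there is a pmf $p(x)p(w,u,v|x)p(w^\dagger,u^\dagger,v^\dagger|x)$ such that
\begin{subequations}\label{eq:O}
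\begin{align}
R_0&\le\min\{I(W^\dagger;G)+I(W;Y|G),\ I(W^\dagger;Z|K)+I(W;K)\},\label{eq:O1}\\
R_0+R_1&\le I(U^\dagger,W^\dagger;G)+I(U,W;Y|G),\label{eq:O2}\\
R_0+R_1&\le I(W^\dagger;Z|K)+I(W,G;K)+I(U^\dagger;G|W^\dagger,K)+I(U;Y|W,G),\\
R_0+R_2&\le I(W^\dagger,K;G)+I(W;Y|G)+I(V^\dagger;Z|W^\dagger,K)+I(V;K|W,G),\\
R_0+R_2&\le I(V,W;K)+I(V^\dagger,W^\dagger;Z|K),\\
R_0+R_1+R_2&\le N+\min\{E_U+F_U,\ E_U+F_V,\ E_V+F_V\},\label{eq:O3}
\end{align}
\end{subequations}
where $N=\min\{I(W^\dagger,K;G)+I(W;Y|G),\ I(W^\dagger;Z|K)+I(W,G;K)\}$ and
\begin{align*}
E_U&=I(U;Y|W,G)+I(X;K|U,W,G), & F_U&=I(U^\dagger;G|W^\dagger,K)+I(X;Z|U^\dagger,W^\dagger,K),\\
E_V&=I(V;K|W,G)+I(X;Y|V,W,G), & F_V&=I(V^\dagger;Z|W^\dagger,K)+I(X;G|V^\dagger,W^\dagger,K).
\end{align*}
The alphabets may be taken to satisfy $|\mathcal W|,|\mathcal W^\dagger|\le|\mathcal X|+7$, $|\mathcal U^\dagger|,|\mathcal V|\le|\mathcal X|+2$ and $|\mathcal U|,|\mathcal V^\dagger|\le|\mathcal X|+1$.
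\end{theorem}

Let $\Oaux(T)$ be the set of non-negative triples for which this conclusion holds. Thus $\Mar(T)\subseteq\Capa(T)\subseteq\Oaux(T)$.

\begin{remark}
Inequality \eqref{eq:O3} merges the two sum-rate constraints of \cite{gn22}; its three-term pattern goes back to the product bound of \cite{ggny14}. The system \eqref{eq:O} is invariant under $(R_1,Y,G,W,U,V)\leftrightarrow(R_2,Z,K,W^\dagger,V^\dagger,U^\dagger)$, which is the symmetry used above. We need only \eqref{eq:O1}, \eqref{eq:O2} and \eqref{eq:O3}.\hfill$\diamondsuit$
\end{remark}

\subsection{Sum-Broadcast Channels and Time-Sharing}
\begin{definition}
The alphabets of the \emph{sum} $T_a\oplus T_b$ are the disjoint unions of those of $T_a$ and $T_b$, and an input from $\mathcal X_i$ is sent through $T_i$. The index $Q\in\{a,b\}$ of the component in use is a function of each of $X$, $Y$ and $Z$.
\end{definition}

The next two lemmas are standard. They follow the treatment of Marton's sum-rate in \cite{gea14,ggny14}, and the second is a case of Fan's minimax theorem \cite{fan53}.

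Given test distributions $p,p'$ for one channel, let a coin $\Theta$ select $p$ with probability $q$ and $p'$ with probability $\overline q$. Let $p''$ be the law of $((\Theta,W),U,V,X)$, and for a function $f$ of a test distribution write $\Delta f=f(p'')-qf(p)-\overline qf(p')$.

\begin{lemma}\label{lem:ts}
We have $\Delta S_M=\Delta S_U=\Delta S_V=0$ and $\Delta m,\Delta A,\Delta L_\alpha\ge0$, and $\Mar(T)$ is convex. Moreover, for all $\alpha,q\in[0,1]$,
\begin{equation}\label{eq:super}
\lambda_0H_2(q)+q\,\IB(T_a)+\overline q\,\IB(T_b)\le\IB(T_a\oplus T_b).
\end{equation}
\end{lemma}
\begin{proof}
Terms conditioned on $W$ are simply averaged. By the chain rule, $\Delta I(W;Y)=\Delta I(U,W;Y)=I(\Theta;Y)$ and $\Delta I(W;Z)=\Delta I(V,W;Z)=I(\Theta;Z)$. This gives the first sentence. For \eqref{eq:super}, take $p$ with input in $\mathcal X_a$ and $p'$ with input in $\mathcal X_b$. Both outputs then reveal $\Theta$, so $\Delta L_\alpha=\lambda_0H_2(q)$. Now take the supremum over $p$ and $p'$.
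\end{proof}

\begin{lemma}\label{lem:mm}
Suppose that $\Delta f,\Delta g\ge0$ for all $p,p',q$, and that $\min\{f(p),g(p)\}\le v$ for all $p$. Then there is $\beta\in[0,1]$ such that $\beta f(p)+\overline\beta g(p)\le v$ for all $p$.
\end{lemma}
\begin{proof}
The set $\{(s,t):s\le f(p),\ t\le g(p)\text{ for some }p\}$ is convex and misses the quadrant $(v,\infty)^2$, so a line separates the two. The normal pointing toward the quadrant has non-negative entries. Scale it to $(\beta,\overline\beta)$.
\end{proof}

\section{The Gap between Marton's Weighted Sum-Rate and Its Min--Max Expression}\label{sec:gap}
By \eqref{eq:M} and \eqref{eq:split}, $h_\lambda(\Mar(T))\le\min_\alpha\IB(T)$. Equality is asserted in \cite[Lemma 1]{gln26}, and each part of the proof of the main theorem there ends by using it. Equality does hold for the sum-rate \cite{gea14,ggny14}, but it can fail when $\lambda_0>\lambda_1>\lambda_2$. The example below explains why Lemma~\ref{lem:inner} is needed; it is not used in the proof.

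Let $T$ be the sum of two copies of the binary-input channel in which $Y=X$, and $Z$ is $X$ erased with probability $1/2$. Take $\lambda=(4,2,1)$. With $W=X$ uniform and $U,V$ constant, we get $I(W;Y)=A=2$, $I(W;Z)=3/2$ and $S_M=0$. So $\IB(T)\ge13/2$ for every $\alpha$.

On the other hand, every test distribution has $2I(W;Z)=I(W;Q)+I(W;X)$ and $S_M\le S_V\le H(X|W)$. Adding \eqref{eq:M1} and \eqref{eq:M4} gives $2R_0+R_1+R_2\le H(Q)+H(X)\le3$. Hence $h_\lambda(\Mar(T))\le6$. The value $13/2$ belongs to the triple $(3/2,1/2,-1/2)$, which satisfies \eqref{eq:M} but has a negative rate.

\section{Main Result}
\begin{theorem}\label{thm:main}
Let $T=T_a\oplus T_b$ and let $\lambda$ be admissible. If $T_a$ and $T_b$ are $\lambda$-primary, then
\[
\max_{R\in\Oaux(T)}\lambda\cdot R=\max_{R\in\Capa(T)}\lambda\cdot R=\max_{R\in\Mar(T)}\lambda\cdot R.
\]
If they are $\lambda$-primary for every admissible $\lambda$, then $\Mar(T)=\Capa(T)=\Oaux(T)$.
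\end{theorem}

\begin{remark}
In \cite[Theorem 4]{gln26} the components are assumed to lie, in either order, in (a) $\mathcal P$ and $\mathcal P$, (b) $\hat{\mathcal P}$ and $\mathcal P$, or (c) $\hat{\mathcal P}_A$ and $\hat{\mathcal P}_B$. By Remark~\ref{rem:classes}, Theorem~\ref{thm:main} contains all three cases. It also allows both components to lie in $\hat{\mathcal P}\setminus\mathcal P$, a set that can be non-empty \cite[Appendix A-E]{gln26}.\hfill$\diamondsuit$
\end{remark}

Together with Appendix~\ref{app:classes}, the theorem recovers the following result of \cite{gln26}.
\begin{corollary}
If each of $T_a$ and $T_b$ is degraded, less-noisy, more-capable, deterministic or semi-deterministic, then $\Mar(T)=\Capa(T)=\Oaux(T)$ for $T=T_a\oplus T_b$.
\end{corollary}

\subsection{Two Lemmas}
\begin{lemma}\label{lem:outer}
Let $T_a,T_b$ be any channels, $R\in\Oaux(T_a\oplus T_b)$ and $\alpha\in[0,1]$. Then, for some $q\in[0,1]$,
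\[
\lambda\cdot R\le\lambda_0H_2(q)+q\,\OB(T_a)+\overline q\,\OB(T_b).
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:mm} to $L_\alpha+\lambda_2S_U$ and $L_\alpha+\lambda_2S_V$ on each component. This gives $\beta_a,\beta_b\in[0,1]$ such that
\begin{equation}\label{eq:beta}
L_\alpha+\lambda_2(\beta_iS_U+\overline\beta_iS_V)\le\OB(T_i)\quad\text{for every test distribution on }T_i.
\end{equation}
The claim is symmetric in $a$ and $b$, so we may \emph{name the components so that $\beta_a\ge\beta_b$}.

Regard $a$ and $b$ as new output symbols and, following \cite{gln26}, choose
\[
(G,K)=\begin{cases}(a,Z)&\text{if }Q=a,\\ (Y,b)&\text{if }Q=b.\end{cases}
\]
Take a pmf for which $R$ satisfies \eqref{eq:O}, and let $q=\Pr(Q=a)$. Let $p_a$ be the law of $(W,U,V,X)$ given $Q=a$, and $p_b$ that of $(W^\dagger,U^\dagger,V^\dagger,X)$ given $Q=b$. These are test distributions for $T_a$ and $T_b$. (If an event has probability zero, take any test distribution.)

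Each of $G$ and $K$ determines $Q$, and given $Q$ one of them is constant, so $I(G;K)=H_2(q)$. When $Q=b$, both $Y$ and $K$ are functions of $G$. When $Q=a$, both $Z$ and $G$ are functions of $K$. Therefore, for any lists $B,C$ of auxiliary or input variables,
\begin{align*}
I(B;Y|C,G)&=q\,I(B;Y|C,Q=a), & I(B;G|C,K)&=\overline q\,I(B;Y|C,Q=b),\\
I(B;K|C,G)&=q\,I(B;Z|C,Q=a), & I(B;Z|C,K)&=\overline q\,I(B;Z|C,Q=b).
\end{align*}
In particular, $(E_U,E_V)=q\,(S_U,S_V)(p_a)$ and $(F_U,F_V)=\overline q\,(S_U,S_V)(p_b)$. We also have
\[
I(B;G)\le I(B,K;G)=H_2(q)+I(B;G|K),\qquad I(B;K)\le I(B,G;K)=H_2(q)+I(B;K|G).
\]
Bounding the minimum in $N$ by the average with weights $\alpha,\overline\alpha$, we get from \eqref{eq:O1} and \eqref{eq:O2}
\begin{subequations}\label{eq:three}
\begin{align}
R_0\le N&\le H_2(q)+qJ_\alpha(p_a)+\overline qJ_\alpha(p_b),\\
R_0+R_1&\le H_2(q)+qA(p_a)+\overline qA(p_b).
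\end{align}
Next, average the three terms in \eqref{eq:O3} with weights $\beta_b$, $\beta_a-\beta_b$ and $1-\beta_a$, which are non-negative by our ordering:
\begin{equation}
R_0+R_1+R_2\le N+q\,(\beta_aS_U+\overline\beta_aS_V)(p_a)+\overline q\,(\beta_bS_U+\overline\beta_bS_V)(p_b).
\end{equation}
\end{subequations}
Substitute \eqref{eq:three} into \eqref{eq:split} and apply \eqref{eq:beta}.
\end{proof}

\begin{lemma}\label{lem:inner}
Let $T$ be any channel and $h=h_\lambda(\Mar(T))$. If $\lambda\cdot R>h$ for some $R\in\Oaux(T)$, then $\IB(T)\le h$ for some $\alpha\in[0,1]$.
\end{lemma}
\begin{proof}
Given a test distribution, let $R^*=(m,\ A-m,\ m+S_M-A)$. This triple meets \eqref{eq:M1}, \eqref{eq:M2} and \eqref{eq:M4} with equality, so by \eqref{eq:split}
\[
\lambda\cdot R^*=\min\{L_1+\lambda_2S_M,\ L_0+\lambda_2S_M\}.
\]
We claim that \emph{the segment from $R$ to $R^*$ meets $\Mar(T)$}. Since $\lambda\cdot R>h$, the claim forces $\lambda\cdot R^*\le h$ for every test distribution. Lemma~\ref{lem:mm} then gives the required $\alpha$, because $\alpha L_1+\overline\alpha L_0=L_\alpha$.

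To prove the claim, note that $R_0^*,R_1^*\ge0$. Also \eqref{eq:M3} holds, since $R_0^*+R_2^*\le2m-I(W;Y)+I(V;Z|W)\le I(V,W;Z)$. So $R^*\in\Mar(T)$ if $R_2^*\ge0$.

If $R_2^*<0$, the segment contains a point $R'=(R_0',R_1',0)$ with $R_0',R_1'\ge0$. Consider the real triples $r$ that satisfy, for some test distribution,
\begin{equation}\label{eq:D}
r_0\le m,\qquad r_0+r_1\le A,\qquad r_0+r_1+r_2\le m+S_V.
\end{equation}
They form a convex set, by Lemma~\ref{lem:ts}. This set contains $R^*$, because $S_M\le S_V$. It contains $R$, because for $G=Y$ and constant $K$ the constraints \eqref{eq:O1}, \eqref{eq:O2} and \eqref{eq:O3} give \eqref{eq:D} with the daggered variables. So $R'$ satisfies \eqref{eq:D} for some $(W,U,V,X)$. With $\tilde W=(V,W)$ it follows that
\[
R_0'\le\min\{I(\tilde W;Y),I(\tilde W;Z)\},\qquad
R_0'+R_1'\le\min\{I(X;Y),\ I(\tilde W;Z)+I(X;Y|\tilde W)\}.
\]
These are the constraints \eqref{eq:M} for $R'$ with $(\tilde W,X,\text{constant})$ in place of $(W,U,V)$. Hence $R'\in\Mar(T)$.
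\end{proof}

\begin{remark}
The last step is the tightness of superposition coding for degraded message sets \cite{km77}, a fact also used in \cite{gea14} for the weights $\lambda_0\ge\lambda_1+\lambda_2$. Lemma~\ref{lem:inner} corrects the formula of Section~\ref{sec:gap}: for every channel,
$h_\lambda(\Mar(T))=\min\{h_\lambda(\Oaux(T)),\ \min_\alpha\IB(T)\}$.\hfill$\diamondsuit$
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}
By symmetry, assume $\lambda_1\ge\lambda_2$. Let $h=h_\lambda(\Mar(T))$, and suppose that some $R\in\Oaux(T)$ has $\lambda\cdot R>h$. Take $\alpha$ from Lemma~\ref{lem:inner}, and then $q$ from Lemma~\ref{lem:outer}. We obtain
\begin{align*}
\lambda\cdot R&\le\lambda_0H_2(q)+q\,\OB(T_a)+\overline q\,\OB(T_b)\\
&\stackrel{(a)}{\le}\lambda_0H_2(q)+q\,\IB(T_a)+\overline q\,\IB(T_b)
\stackrel{(b)}{\le}\IB(T)\le h,
\end{align*}
where $(a)$ holds because the components are $\lambda$-primary and $(b)$ is \eqref{eq:super}. This is a contradiction. Since $\Mar(T)\subseteq\Capa(T)\subseteq\Oaux(T)$, the three suprema are equal, and they are attained in the compact set $\Mar(T)$.

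Now assume the hypothesis for every admissible weight, and suppose $R\in\Oaux(T)\setminus\Mar(T)$. As $\Mar(T)$ is compact and convex, $\mu\cdot R>h_\mu(\Mar(T))$ for some $\mu\in\mathbb R^3$. By \eqref{eq:M}, a triple stays in $\Mar(T)$ when a coordinate is set to zero, or when its common rate is moved to either private rate. So $h_\mu(\Mar(T))$ is unchanged if we replace the negative entries of $\mu$ by zero and then raise $\mu_0$ to $\max\{\mu_0,\mu_1,\mu_2\}$. Neither step lowers $\mu\cdot R$. The resulting weight is admissible, which contradicts the first part.\hfill$\square$

\section{Conclusion}
Marton's inner bound is tight for the sum of any two channels that are primary for all admissible weights. Ordering the components by their multipliers lets one choice of auxiliary receivers handle every such pair. Time-sharing and a convexity argument then turn the resulting estimate into an achievable weighted sum-rate.

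\appendices
\section{More-Capable and Semi-Deterministic Channels Are Primary}\label{app:classes}
This appendix is needed only for the corollary, and its substitutions are those of \cite[Appendix A]{gln26}. Receiver $Y$ is \emph{more capable} than $Z$ if $I(X;Y)\ge I(X;Z)$ for every input distribution. A channel is \emph{semi-deterministic} if one output is a function of the input. Degraded and less-noisy channels are more-capable, and deterministic channels are semi-deterministic.

The four cases below are permuted by exchanging the receivers, so we may assume $\lambda_1\ge\lambda_2$. In each case we modify a given test distribution so that the new value of $L_\alpha+\lambda_2S_M$ is at least the old value of $L_\alpha+\lambda_2\min\{S_U,S_V\}$.
\begin{enumerate}
\item \emph{$Z$ is a function of $X$.} Replace $V$ by $Z$. Then $L_\alpha$ is unchanged, and $S_M$ becomes $I(U;Y|W)+H(Z|U,W)=S_U$.
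\item \emph{$Y$ is a function of $X$.} Replace $U$ by $Y$. Then $L_\alpha$ does not decrease, and $S_M$ becomes $I(V;Z|W)+H(Y|V,W)=S_V$.
\item \emph{$Y$ is more capable than $Z$.} Replace $(U,V)$ by $(X,\text{constant})$. Then $L_\alpha$ does not decrease, and $S_M$ becomes $I(X;Y|W)\ge S_U$.
\item \emph{$Z$ is more capable than $Y$.} Replace $(W,U,V)$ by $((U,W),\text{constant},X)$. Then $A$ is unchanged, $J_\alpha$ grows by $\alpha I(U;Y|W)+\overline\alpha I(U;Z|W)$, and $S_M$ becomes $I(X;Z|U,W)$. The coefficient of $J_\alpha$ in $L_\alpha$ is at least $\lambda_2$, so the new value is at least $L_\alpha+\lambda_2(\alpha S_U+\overline\alpha I(X;Z|W))$. Finally, $I(X;Z|W)\ge S_V$.
\end{enumerate}
Hence these channels are $\lambda$-primary for every admissible $\lambda$.

\end{document}
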